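# Glimm's Theorem for Closed Faces and for Banach Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a closed face of the quasi-state space of a separable $C^*$-algebra. L. G. Brown asked whether Mackey's conjecture holds for $F$, and whether Glimm's theorem has a counterpart for faces. We prove the following dichotomy. If $F$ is of type I, its classes of pure states form a standard Borel space, and $F$ is Borel affinely isomorphic to the quasi-state space of a continuous trace algebra. Otherwise $F$ contains the quasi-state space of the CAR algebra as a closed face. The same holds for faces supported by Borel projections. We deduce a Glimm theorem for arbitrary separable Banach spaces: the CAR algebra is a quotient of $X$ exactly when $X^*$ contains the predual of a $W^*$-algebra not of type I. Finally, we show that every separable nuclear $C^*$-algebra not of type I is a primary Banach space. So is $L^r$ of the hyperfinite $\mathrm{II}_1$ factor, $1\le r<\infty$.

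## 0. Introduction.

Our starting point is Section 5 of Brown's paper [6], which introduces closed faces of type I. The questions raised there are modelled on the following result, in which $\mathcal C$ denotes the CAR algebra. Other terminology is recalled in Section 1.

**Theorem 0.1** (Glimm [13]; see [22, §6.8]). *For a separable $C^*$-algebra $A$ the following are equivalent:*

1. *$A$ is of type I.*
2. *Equivalence of pure states of $A$ is countably separated.*
3. *$A$ has no factor representation of type II.*
4. *$A$ has no factor representation of type III.*
5. *$\mathcal C$ is not a quotient of a $C^*$-subalgebra of $A$.*

Often one wants to classify only the representations that contain a vector of a prescribed kind. Examples are ground states, vectors fixed by a subgroup, and extensions of a given pure state of a subalgebra. The relevant states then form a closed face $F(p)$. Glimm's proof uses ideals and compact operators, and neither is available here, since $pAp$ is usually not an algebra. Indeed, a type I closed face need not be isomorphic to a closed face of any type I algebra [6, 5.12].

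Brown asked whether equivalence of pure states is nevertheless countably separated on a type I closed face [6, 5.8]. He also asked whether atomic closed faces are norm separable [6, 5.7], and whether there is a structure theorem comparable to Glimm's.

Theorem 3.3 and Corollary 3.4 answer all three questions affirmatively. Each equivalence in 0.1 has a counterpart for faces, and the type I faces are completely determined up to Borel affine isomorphism. The theorem holds for Borel projections as well as closed ones. It therefore gives Mackey's conjecture for direct limits of locally compact groups, relative to an arbitrary subgroup (3.5). Example 3.6 answers negatively a further question, from [6, §7].

That type I implies countable separation comes rather quickly from the dichotomy of Harrington, Kechris and Louveau [17], on the pattern of [13] and [10]. The main work is the converse, in Section 2. We build matrix algebras in $A^{**}$ and force them into $A$ by an equivariant form of the Lusin theorem of Tomita and Saitô [24].

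This method needs so little algebra that it applies to Banach spaces. Pełczyński [23] and Hagler [16] proved that $C[0,1]$ is a quotient of a separable space $X$ if and only if $L^1$ embeds in $X^*$. Theorem 4.1 is the noncommutative version: $\mathcal C$ is a quotient of $X$ if and only if the predual of some $W^*$-algebra not of type I embeds in $X^*$.

In Section 5 we show that $\mathcal C$ also survives every splitting. A Banach space $X$ is *primary* if $X=Y\oplus Z$ forces $Y$ or $Z$ to be isomorphic to $X$. This is classical for $C[0,1]$ [20] and $L^r$ ([3], [11]), and is known for the Schatten classes [4] and $B(\ell^2)$ [5]. All these examples come from type I algebras. We prove it for all separable nuclear $C^*$-algebras not of type I, and for $L^r(R)$, where $R$ is the hyperfinite $\mathrm{II}_1$ factor. We know of no earlier proof in either case.

## 1. Preliminaries.

Unless stated otherwise, $A$ is a separable $C^*$-algebra. Its quasi-state space is $Q(A)$ and its pure state space is $P(A)$. For a projection $p\in A^{**}$ put
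$$F(p)=\{\varphi\in Q(A):\varphi(1-p)=0\},\qquad P_p=F(p)\cap P(A).$$
We call $p$ *type I* if $pA^{**}p$ is of type I.

The space $P(A)$ is Polish. Equivalence of pure states, written $\sim$, is the orbit relation of the unitary group of $\widetilde A$, and it is an $F_\sigma$ relation (see [12]). The *spectrum* of $p$ is $P_p/{\sim}$ with the quotient Borel structure.

A projection $p$ is *closed* if $1-p$ supports a hereditary subalgebra of $A$, or equivalently if $F(p)$ is weak* closed. It is *compact* if the states in $F(p)$ form a weak* closed set. Minimal projections and infima of closed projections are closed [1]. For closed $p$, the Banach space $pAp$ has bidual $pA^{**}p$ ([2, 4.4, 4.5]; see [6, §3]).

The *closure* $\bar f$ of a projection $f$ is the least closed projection above $f$. The left ideal $L=\{a\in A:af=0\}$ has weak* closure $A^{**}(1-\bar f)$. Hence, for $a\in A$,
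$$af=0\ \Longrightarrow\ a\bar f=0,\qquad\qquad af=fa\ \Longrightarrow\ a\bar f=\bar fa. \tag{1}$$
The second implication holds because $La\subset L$ and $La^*\subset L$.

A *Glimm projection* is a compact projection $q$ such that $qAq$ is a $C^*$-subalgebra of $A^{**}$ isomorphic to $\mathcal C$. Then $qA^{**}q=\mathcal C^{**}$. So $F(q)$ is affinely homeomorphic to $Q(\mathcal C)$, by a map preserving equivalence of pure states and the types I, II, III of factor states.

Let $\mathcal B$ be the smallest subset of $A^{**}$ that contains $A$ and is closed under weak* limits of sequences. This is Davies' envelope [9]. It is a unital $C^*$-algebra containing all closed projections, and we call its elements *Borel*. Each $x\in\mathcal B$ is a Borel function on $Q(A)$ and satisfies the barycenter formula. Moreover,
$$\pi^{**}(x)=\int^\oplus\pi_t^{**}(x)\,d\mu(t)\quad\text{whenever}\quad \pi=\int^\oplus\pi_t\,d\mu(t). \tag{2}$$
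Indeed, these properties hold on $A$ and pass to weak* sequential limits. All direct integrals are over standard measure spaces.

**Lemma 1.1.** *Let $\pi=\int^\oplus\pi_t\,d\mu(t)$, with every $\pi_t$ irreducible.*

*(a) Each central projection of $\pi(A)''$ is diagonal. On a conull set, its value at $t$ depends only on the class of $\pi_t$.*

*(b) If $p$ is a type I Borel projection and $\pi_t^{**}(p)\neq0$ for all $t$, then $\pi$ is of type I.*

*(c) If $\pi$ is a multiple of an irreducible representation $\sigma$, then $\pi_t\cong\sigma$ on a set of positive measure.*

*Proof.* (a) A central projection $z$ is decomposable and commutes with $\pi(A)$, so its fibers $z_t$ are scalars almost everywhere. By Kaplansky's theorem there is a bounded sequence $(a_n)$ in $A$ with $\pi(a_n)\to z$ strongly. Along a subsequence, $\pi_t(a_n)\to z_t$ strongly for almost all $t$. This limit depends only on the class of $\pi_t$.

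(b) By (a) and (2), $\pi^{**}(p)$ has central support $1$. The corresponding corner is of type I.

(c) Apply (2) to a minimal projection $x$ with $\sigma^{**}(x)\ne0$. ∎

We also use the following fact from direct integral theory.

**Lemma 1.2** (Mackey; see [6, 5.2]). *Let $\pi'$ and $\pi''$ be direct integrals of irreducible representations, both of type I. If no fiber of $\pi'$ is equivalent to a fiber of $\pi''$, then $\pi'$ and $\pi''$ are disjoint.*

## 2. Existence of Glimm Projections.

Without the algebra $D$, the next lemma is essentially the noncommutative Egorov and Lusin theorem ([24], [25, §II.4]). "Strong" refers to the $\sigma$-strong topology.

**Lemma 2.1.** *Let $M$ be a $W^*$-algebra, $\varphi$ a normal state, $e$ a projection, $D$ a finite dimensional $*$-subalgebra with unit $e$, and $\epsilon>0$. In each statement below, $f$ is a projection with*
$$f\le e,\qquad f\in D',\qquad \varphi(e-f)\le\epsilon .$$

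*(a) If $(y_i)$ is a net with $y_ie\to0$ strongly, then for every large $i$ there is $f$ with $\|y_if\|\le\epsilon$.*

*(b) Let $X$ be a Banach space and $T:X\to M$ a bounded operator. Suppose that the weak\* closure of $T(\operatorname{Ball}X)$ contains $\operatorname{Ball}M$. For $y\in M$ there are $f$ and $x\in X$ with $(Tx)f=yf$ and $\|x\|\le\|ye\|+\epsilon$.*

*(c) If $M=A^{**}$ and $y=y^*$, there are $f$ and $a\in A_{\rm sa}$ with $af=yf$.*

*Proof.* (a) Choose a finite group $G$ of unitaries of $D$ that spans $D$, and put
$$h_i=\sum_{g\in G}g^*y_i^*y_ig.$$
Then $h_i\in eMe\cap D'$, $h_i\ge ey_i^*y_ie$, and $\varphi(h_i)\to0$. Let $f$ be the spectral projection of $h_i$ for $[0,\epsilon^2]$, computed in $eMe$. Then $\|y_if\|\le\epsilon$ and $\varphi(e-f)\le\epsilon^{-2}\varphi(h_i)$.

(b) Convex sets have the same weak* and strong closures. So (a) gives $x_1$ and $f_1\le e$ with
$$\|x_1\|\le\|ye\|,\qquad \|(y-Tx_1)f_1\|\le\epsilon/2,\qquad \varphi(e-f_1)\le\epsilon/2.$$
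Repeat with $y-Tx_1$, $f_1$, $Df_1$ and $\epsilon/4$, and continue in this way. The projections $f_k$ decrease and commute with $D$, and $\|x_{k+1}\|\le2^{-k}\epsilon$. Take $x=\sum x_k$ and $f=\bigwedge f_k$.

(c) The self-adjoint element $y'=y-(1-e)y(1-e)$ satisfies $y'e=ye$ and $\|y'\|\le2\|ye\|$. Make this replacement at each step of the proof of (b), and use Kaplansky's theorem for self-adjoint elements. ∎

By Kaplansky's theorem, (b) applies to the inclusion $A\subset A^{**}$. The lemma can be used countably many times in succession, with summable losses. If $e\neq0$, choosing $\varphi$ with $\varphi(e)=1$ ensures that $f\neq0$.

Equations pass from $f$ to $\bar f$ by (1), but norm estimates in general do not. They do after $f$ is made slightly smaller.

**Lemma 2.2.** *Let $e,D,\varphi,\epsilon$ be as in 2.1, with $M=A^{**}$, and let $y\in A$. There is $f$ as in 2.1 such that $\|\bar fy\bar f\|\le\|eye\|+\epsilon$.*

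*Proof.* Let $c_i$ be self-adjoint contractions in $A$ converging strongly to $e$. Then $(c_i-e)ye$ and $y^*(1-c_i)e$ tend strongly to $0$. Apply 2.1(a) to the square root of the sum of their squared moduli. This gives $c=c_i$ and $f_1$ with
$$\|cyf_1\|\le\|eye\|+\epsilon/4,\qquad \|y^*(1-c)f_1\|\le\epsilon/4 .$$
Two applications of 2.1(b) give $f\le f_1$ and $b,b'\in A$ with
$$cyf=bf,\qquad y^*(1-c)f=b'f,\qquad \|b\|\le\|eye\|+\epsilon/2,\qquad \|b'\|\le\epsilon/2 .$$
By (1), the two equations hold with $\bar f$ in place of $f$. Therefore
$$\bar fy\bar f=\bar fcy\bar f+\bar f(1-c)y\bar f=\bar f(b+b'^*)\bar f. \qquad ∎$$

The next lemma reduces Borel projections to closed ones.

**Lemma 2.3.** *If $p$ is a Borel projection and $0\ne e\le p$, there is a nonzero projection $f\le e$ with $\bar f\le p$.*

*Proof.* Call $x\in A^{**}$ *good* if, for every projection $e$, state $\varphi$ and $\epsilon>0$, there are $a\in A$ and $f\le e$ with $\varphi(e-f)\le\epsilon$ and $(x-a)\bar f=0$. Elements of $A$ are good. We show that a weak* limit $x$ of a sequence of good elements $x_n$ is good. All choices below are made with total loss at most $\epsilon$.

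First choose $f_0\le e$ and $a_n\in A$ with $(x_n-a_n)\bar f_0=0$ for all $n$. For each $k$, the strong closure of $\operatorname{conv}\{x_n:n\ge k\}$ contains $x$. So 2.1(a) gives elements $y_k$ of these convex hulls and $g\le f_0$ with $\|(y_k-x)g\|\le2^{-k}$.

Let $b_k$ be the corresponding convex combination of the $a_n$. Then $y_k\bar f_0=b_k\bar f_0$ and $\|(b_{k+1}-b_k)g\|\le2^{1-k}$. By 2.1(b) there are $f\le g$ and $c_k\in A$ with $\|c_k\|\le2^{2-k}$ and $(b_{k+1}-b_k-c_k)f=0$.

Put $a=b_1+\sum c_k$. By (1), $y_k\bar f=b_k\bar f\to a\bar f$ in norm. Also $y_k\to x$ weak*. Hence $x\bar f=a\bar f$, and $x$ is good.

Thus $1-p$ is good. For the given $e$ we obtain $a\in A$ and a nonzero $f\le e$ with $(1-p)\bar f=a\bar f$. Then $af=0$, so $a\bar f=0$ by (1). This says that $\bar f\le p$. ∎

**Theorem 2.4.** *Every Borel projection $p$ that is not of type I dominates a Glimm projection $q$. Moreover, there is a $C^*$-subalgebra $B\subset A$ commuting with $q$ such that $Bq=qAq$.*

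*Proof.* Choose a nonzero $e_0\le p$ such that $e_0A^{**}e_0$ has no type I summand. This property passes to subprojections, so by 2.3 we may assume $\bar e_0\le p$. Let $(a_j)$ be dense in $A$, and put $D_0=\mathbb Ce_0$.

We construct decreasing nonzero projections $e_n$ and algebras $D_n\cong M_{2^n}$ with unit $e_n$. Writing
$$B_n=\{a\in A: ae_n=e_na\in D_n\},$$
we require for $n\geq1$:

1. $e_n$ commutes with $D_{n-1}$, and $D_{n-1}e_n\subset D_n$.
2. $B_ne_n=D_n$.
3. For each $j\le n$ there is $c_j\in B_n$ with $\|\bar e_n(a_j-c_j)\bar e_n\|\le2/n$.

Suppose that $e=e_{n-1}$ and $D_{n-1}$ are given. The relative commutant of $D_{n-1}$ in $eA^{**}e$ has no type I summand, so it contains a unital copy of $M_2$. Let $D\cong M_{2^n}$ be generated by this copy and $D_{n-1}$, and write $eA^{**}e=D\otimes N$.

The elements $ea_je$, $j\le n$, have finitely many matrix entries in $N$. Treat their real and imaginary parts one at a time. At each step, compress by a nonzero spectral projection of the current compression, corresponding to a short interval. We obtain a nonzero projection $f\in N$ and $d_j\in D$ with
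$$\|fa_jf-d_jf\|\le1/n .$$

Next apply 2.1(c) to a self-adjoint basis of $Df$. After shrinking $f$, every $d\in D$ has a lift $c\in A$ with $cf=fc=df$. This remains true if $f$ is shrunk further within $D'$. Let $c_j$ lift $d_j$. Apply 2.2 to each $a_j-c_j$ in turn, and call the resulting nonzero projection $e_n$. With $D_n=De_n$, conditions 1–3 hold.

By condition 1, the algebras $B_n$ increase. By (1), $\bar e_n$ commutes with $B_n$, and the homomorphisms $b\mapsto be_n$ and $b\mapsto b\bar e_n$ on $B_n$ have the same kernel. So $B_n\bar e_n\cong M_{2^n}$.

Choose $u\in B_1$ with $ue_1=e_1$. For all $a\in A$, (1) gives $a(1-u)\bar e_1=0$. Hence $u\bar e_1=\bar e_1$. The sets
$$\{\varphi\in F(\bar e_n):\varphi(u)=1\}$$
are therefore the sets of states in $F(\bar e_n)$. They are nonempty, compact and decreasing. Thus $q=\bigwedge\bar e_n$ is a nonzero compact projection, and $q\le p$.

This projection commutes with every $B_n$. Each $B_nq$ is a quotient of $M_{2^n}$ with unit $uq=q$, so it is a copy of $M_{2^n}$. If $B$ is the closure of $\bigcup B_n$, it follows that $Bq\cong\mathcal C$. Condition 3 gives $qa_jq\in Bq$ for every $j$. So $qAq=Bq$. ∎

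## 3. Type I Faces and Their Spectra.

**Proposition 3.1.** *The spectrum of a type I Borel projection $p$ is a standard Borel space, and the quotient map from $P_p$ has a Borel section.*

*Proof.* Let $E_0$ be eventual equality on $2^{\mathbb N}$. By [17], a Borel equivalence relation on a standard Borel space either is countably separated or admits a Borel embedding of $E_0$.

Suppose that $t\mapsto\varphi_t$ embeds $E_0$ in $(P_p,\sim)$. Form $\pi=\int^\oplus\pi_{\varphi_t}\,d\mu(t)$ for the coin tossing measure $\mu$. By 1.1(a) and the zero-one law, $\pi$ is a factor representation. By 1.1(b) it is of type I. Then 1.1(c) gives an $E_0$-class of positive measure, which is impossible. So $\sim$ is countably separated on $P_p$.

Let $(u_n)$ be dense in the unitary group of $\widetilde A$. The saturation $Y$ of $P_p$ in $P(A)$ consists of those $\varphi$ for which some $\varphi(u_n^*pu_n)>0$. So $Y$ is Borel. Using the least such $n$, define
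$$\theta(\varphi)=\frac{\varphi(u_n^*p\,\cdot\,pu_n)}{\varphi(u_n^*pu_n)} .$$
This is a Borel map from $Y$ to $P_p$ with $\theta(\varphi)\sim\varphi$. Hence $\sim$ is countably separated on $Y$.

Burgess's theorem [7] concerns a continuous action of a Polish group on a Polish space. It states that an invariant Borel set on which the orbits are countably separated has a Borel transversal. Let $Z$ be such a transversal for $Y$. The map sending a point of $Y$ to its representative in $Z$ has Borel graph, so it is Borel. It identifies the spectrum with $Z$, and $\theta|_Z$ is the required section. ∎

For $1\le n\le\infty$, let $\mathcal K_n$ be the compact operators on the $n$-dimensional separable Hilbert space $H_n$. Let $Z_n$ be the part of the spectrum on which $p$ has rank $n$.

**Proposition 3.2.** *Let $p$ be a type I Borel projection. Give each $Z_n$ a second countable locally compact Hausdorff topology generating its Borel structure, and put*
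$$A_0=\bigoplus_{1\le n\le\infty}C_0(Z_n,\mathcal K_n).$$
*Then there is an affine Borel isomorphism $\Lambda:Q(A_0)\to F(p)$ preserving $0$ and barycenters.*

*Proof.* The section in 3.1 gives a Borel field $(\pi_z)$ of irreducible representations over the spectrum $Z$. The field $\pi_z^{**}(p)$ is Borel. So each $Z_n$ is a standard Borel space, and topologies of the stated kind exist. The Gram–Schmidt process gives a Borel field of isometries $V_z$ from $H_n$ onto the range of $\pi_z^{**}(p)$, for $z\in Z_n$.

An element $\omega\in Q(A_0)$ is given by a measure $\mu$ on $Z$ of mass at most $1$ and a Borel field of density matrices $\rho_z$. Define
$$\Lambda(\omega)(a)=\int\operatorname{Tr}\big(\rho_zV_z^*\pi_z(a)V_z\big)\,d\mu(z).$$
By (2), $\Lambda(\omega)\in F(p)$. Every bounded weakly Borel operator field lies in the weak* sequential closure of $A_0$. So $\Lambda$ is affine and Borel, and it preserves barycenters.

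On pure states, $\Lambda$ is a Borel bijection of $P(A_0)$ onto $P_p$, hence a Borel isomorphism. By Choquet's theorem, each $\varphi\in F(p)$ is the barycenter of a measure on $P(A)\cup\{0\}$. The barycenter formula for $1-p$ shows that this measure lives on $P_p\cup\{0\}$. Pulling it back shows that $\Lambda$ is onto.

Suppose that $(\mu,\rho)$ and $(\mu',\rho')$ have the same image $\varphi$. Let $E\subset Z$ be Borel. The integrals of $\pi_z$ against $\mu+\mu'$ over $E$ and over $Z\setminus E$ are of type I by 1.1(b), so they are disjoint by 1.2. If $c\in A^{**}$ is the central support of the first, then
$$\int_E\operatorname{Tr}\big(\rho_zV_z^*\pi_z(a)V_z\big)\,d\mu=\varphi(ca)=\int_E\operatorname{Tr}\big(\rho'_zV_z^*\pi_z(a)V_z\big)\,d\mu' .$$
Letting $a$ run through an approximate identity gives $\mu=\mu'$. Letting it run through a countable dense set, and using irreducibility, gives $\rho_z=\rho'_z$ almost everywhere. So $\Lambda$ is a Borel bijection between standard Borel spaces. ∎

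**Theorem 3.3.** *Let $A$ be separable and let $p\in A^{**}$ be a closed projection, or more generally a Borel projection. The following are equivalent:*

(i) *$p$ is of type I.*

(ii) *Equivalence of pure states is countably separated on $F(p)\cap P(A)$.*

(iii) *The spectrum of $p$ is standard.*

(iv) *There is a $0$-preserving affine Borel isomorphism of $F(p)$ with the quasi-state space of a separable continuous trace $C^*$-algebra.*

(v) *$F(p)$ contains no factor state of type II.*

(vi) *$F(p)$ contains no factor state of type III.*

(vii) *$p$ dominates no Glimm projection.*

*If $p$ is closed, these are also equivalent to:*

(viii) *There is no bounded linear map of $pAp$ onto $\mathcal C$.*

*Proof.* By 3.1 and 3.2, (i) implies (iii) and (iv). It clearly implies (v) and (vi), and (iii) implies (ii).

An isomorphism as in (iv) induces a unital order isomorphism, hence a Jordan isomorphism, of $pA^{**}p$ with a type I $W^*$-algebra. So (iv) implies (i).

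If $q\le p$ is a Glimm projection, then (ii), (v) and (vi) fail, because they fail for $\mathcal C$. For closed $p$, (viii) fails too, since compression by $q$ maps $pAp$ onto $\mathcal C$. So each of these conditions implies (vii), and (vii) implies (i) by 2.4.

It remains to show that (i) implies (viii). A surjection $pAp\to\mathcal C$ would embed $R_*\subset\mathcal C^*$ isomorphically in $(pAp)^*$. By 3.2, this space is isometric to $A_0^*$. Its separable subspaces embed in $L^1([0,1];S_1)$, where $S_1$ is the trace class. But $R_*$ does not embed isomorphically in $L^1([0,1];S_1)$, by the classification of Haagerup, Rosenthal and Sukochev [15]. ∎

**Corollary 3.4.** *If $A$ is separable, every atomic closed projection $p$ is strongly atomic; that is, $pA^*p$ is norm separable.*

*Proof.* Such a projection is of type I. If some $Z_n$ were uncountable, it would carry a continuous measure, and $A_0^{**}$ would not be atomic. So the spectrum is countable. ∎

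**Remarks.** 1. By 3.2, the cardinalities of the sets $Z_n$ form a complete invariant for type I faces, up to $0$-preserving Borel affine isomorphism. By [6, 5.12], "Borel isomorphism" in (iv) cannot be replaced by "homeomorphism".

2. If $p$ is not of type I, its spectrum contains that of $\mathcal C$. By [12] or [18], the pure states in $F(p)$ then cannot be classified by countable structures. The comparison of nonstandard spectra with one another is a separate matter; see [21].

Now let $G$ be the union of an increasing sequence of second countable locally compact groups $G_n$, with continuous inclusions. Representations of $G$ are understood to be unitary and continuous on each $G_n$. For a subgroup $H$, let $\widehat G_H$ be the set of classes of irreducible representations with a nonzero $H$-fixed vector. It is a quotient of a set of positive definite functions. We give that set the Borel structure generated by evaluations, and $\widehat G_H$ the quotient structure.

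**Corollary 3.5.** *If every representation of $G$ generated by its $H$-fixed vectors is of type I, then $\widehat G_H$ is standard. Otherwise $\widehat G_H$ is not countably separated, and $G$ has factor representations of types II and III with nonzero $H$-fixed vectors.*

*Proof.* Let $A_n$ be the image of $C^*(G_n)$ in the direct sum of all cyclic representations of $G$. Let $A$ be the $C^*$-algebra generated by the $A_n$. For $n\le m$, $A_n$ acts nondegenerately by multipliers on $A_m$. So the units of the algebras $A_m^{**}$ decrease to a central Borel projection $z\in A^{**}$.

The representations of $A$ supported by $z$ are those that are nondegenerate on every $A_n$. They correspond exactly to the representations of $G$, with the same intertwiners. Each $g\in G$ gives a Borel unitary $u_g$ in $zA^{**}$.

Choose a sequence $(h_k)$ in $H$ that contains a dense subset of each $H\cap G_n$. Let $p\le z$ be the kernel projection of $\sum2^{-k}|z-u_{h_k}|^2$ in $zA^{**}$. Then $p$ is Borel, and in every representation of $G$ it projects onto the $H$-fixed vectors. Countably many of the Borel functions $\varphi\mapsto\varphi(u_g)$ separate $P_p$, so they generate its Borel structure. Now apply 3.3. ∎

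**Example 3.6.** Suppose that $p$ is atomic and $P_p\cup\{0\}$ is closed. Brown asked whether $p$ must be the atomic part of a closed projection [6, §7]. This fails even when $P_p$ is compact and its members are mutually inequivalent.

Put $L_1=1$, $N_k=2^{L_k}$ and $L_{k+1}=N_1\cdots N_k$. In $\mathbb C^{N_k}=(\mathbb C^2)^{\otimes L_k}$ consider $L_k$ product bases. The $j$-th uses the vectors $2^{-1/2}(1,\pm1)$ in the $j$-th factor and the standard basis in the others. Vectors from different bases have inner product of modulus at most $1/2$. Label these bases by the strings $(t_1,\dots,t_{k-1})$ with $1\le t_i\le N_i$.

For $t\in\prod_k\{1,\dots,N_k\}$, let $\xi_k(t)$ be the $t_k$-th vector of the basis labelled $(t_1,\dots,t_{k-1})$. Let $\varphi_t$ be the corresponding pure product state of $\mathcal C=\bigotimes M_{N_k}$. The map $t\mapsto\varphi_t$ is continuous. If $t\ne t'$, then $|(\xi_k(t),\xi_k(t'))|\le1/2$ for all large $k$, so $\varphi_t\not\sim\varphi_{t'}$.

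Let $p$ be the sum of the supports of the $\varphi_t$. Then $P_p=\{\varphi_t\}$ is compact. Averaging over $t_k,t_{k-1},\dots,t_1$ in turn shows that the barycenter of the $\varphi_t$, for the uniform measure, is the trace. The trace is faithful, so $\bar p=1$. Thus $p$ is not the atomic part of a closed projection.

## 4. Glimm's Theorem for Banach Spaces.

**Theorem 4.1.** *For a separable Banach space $X$ and $K\ge1$, the following are equivalent:*

(i) *$X^*$ contains a $K$-isomorphic copy of $M_*$ for some $W^*$-algebra $M$ not of type I.*

(ii) *$X^*$ contains a $K$-isomorphic copy of $R_*$.*

(iii) *$X^*$ contains a $K$-isomorphic copy of $\mathcal C^*$.*

(iv) *$\mathcal C$ is $K$-isomorphic to a quotient of $X$.*

*Proof.* The implications (iv) ⇒ (iii) ⇒ (ii) ⇒ (i) are clear.

Assume (i). Passing to a summand, we may suppose that $M$ has no type I part. Let $j:M_*\to X^*$ satisfy $\|\omega\|\le\|j\omega\|\le K\|\omega\|$, and put $T=j^*|_X:X\to M$. Then $\|T\|\le K$. By the bipolar theorem, the weak* closure of $T(\operatorname{Ball}X)$ contains $\operatorname{Ball}M$.

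Let $A$ be the $C^*$-algebra generated by $T(X)$. It is separable and weak* dense in $M$, so we may identify $M$ with a direct summand of $A^{**}$. Let $(a_n)$ be dense in $\operatorname{Ball}A$. Repeated use of 2.1(b) gives a nonzero projection $e\in M$ and $x_n\in X$ with
$$\|x_n\|\le1+1/n,\qquad (Tx_n-a_n)e=0 .$$
Since $Tx_n-a_n\in A$, (1) gives $(Tx_n-a_n)\bar e=0$.

The closed projection $\bar e$ dominates $e$, so it is not of type I. Take $q\le\bar e$ and $B$ as in 2.4, and define
$$U:X\to qAq\cong\mathcal C,\qquad Ux=q(Tx)q .$$
Then $\|U\|\le K$ and $Ux_n=qa_nq$. So the closure of $U(\operatorname{Ball}X)$ contains $(\operatorname{Ball}B)q$, which is $\operatorname{Ball}\mathcal C$. By successive approximation, $U$ maps the open unit ball of $X$ onto a set containing the open unit ball of $\mathcal C$. This is (iv). ∎

**Remarks.** 1. The proof needs 2.4 for a closed face over which we have no control. Theorem 0.1 would not suffice.

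2. The trace class does not embed in $R_*$ [15]. Nevertheless, if the dual of a separable space contains $R_*$, then by (iii) it also contains the trace class and the preduals of all the Powers factors.

## 5. Operators on the CAR Algebra and on $L^r(R)$.

For a finite set $I\subset\mathbb N$, let $\mathcal A_I=\bigotimes_{i\in I}M_2\subset\mathcal C$. Write $\mathcal A_m=\mathcal A_{\{1,\dots,m\}}$, $\mathcal A_0=\mathbb C$, and $\mathcal A=\bigcup\mathcal A_m$. Let $\tau$ be the trace.

Let $W$ consist of $1$ and the three Pauli matrices. Let $W_I$ be the set of tensor products over $I$ of elements of $W$. It is an orthonormal basis of $\mathcal A_I$ consisting of self-adjoint unitaries.

Let $\mathcal F$ be the set of bilinear forms $\gamma$ on $\mathcal A$ with $|\gamma(x,y)|\le\|x\|_\infty\|y\|_\infty$. It is compact under pointwise convergence.

The next lemma combines concentration of measure with an idempotent, used as in the Galvin–Glazer proof of Hindman's theorem.

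**Lemma 5.1.** *For each $\beta\in\mathcal F$ there is $\beta'\in\mathcal F$ with the following property. Let $\Omega\subset\mathcal A$ be finite, $n\in\mathbb N$ and $\delta>0$. Then there are a finite set $I$ with $\min I>n$ and a unital $*$-homomorphism $s:M_2\to\mathcal A_I$ such that, for $x,y\in\Omega$ and $a,b\in W$,*
$$|\beta'(xs(a),ys(b))-\beta'(x,y)\tau(ab)|<\delta, \tag{3}$$
$$|\beta(xs(a),ys(b))-\beta'(x,y)\tau(ab)|<\delta\qquad\text{if }a\ne1. \tag{4}$$

*Proof.* Define continuous maps $P_I:\mathcal F\to\mathcal F$ by
$$(P_I\gamma)(x,y)=4^{-|I|}\sum_{w\in W_I}\gamma(xw,wy).$$
For disjoint sets, $P_IP_{I'}=P_{I\cup I'}$. Taking closures in the compact space $\mathcal F^{\mathcal F}$, put
$$\mathcal S_k=\{P_I:\min I>k,\ |I|>k\}^-,\qquad \mathcal S=\bigcap_k\mathcal S_k .$$
The set $\mathcal S$ is nonempty and compact.

Let $\sigma\in\mathcal S$, and suppose $\min I>k$ and $|I|>k$. Since $P_I$ is continuous, $P_I\sigma$ is a limit of maps $P_{I\cup I'}$, so it lies in $\mathcal S_k$. The map $\rho\mapsto\rho\sigma$ is continuous, so $\mathcal S\sigma\subset\mathcal S$. Thus $\mathcal S$ is a compact semigroup with continuous right multiplications. By the Ellis–Numakura lemma it contains an idempotent $P$. Put $\beta'=P\beta$, so that
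$$P\beta=P\beta'=\beta' .$$

We can therefore choose $I$, with $\min I$ and $|I|$ arbitrarily large, such that
$$|P_I\gamma(x,y)-\beta'(x,y)|<\delta/2\qquad(\gamma\in\{\beta,\beta'\},\ x,y\in\Omega).$$
In particular we may assume that $\Omega$ commutes with $\mathcal A_I\cong M_N$, where $N=2^{|I|}$.

Fix $\gamma,x,y$. For $a,b\in M_N$ consider the function
$$g(u)=\gamma(x\,uau^*,\,y\,ubu^*),\qquad u\in SU(N).$$
Its mean is an invariant bilinear form in $(a,b)$. The scalars and the matrices of trace zero carry inequivalent irreducible representations. So the mean is
$$\gamma(x,y)\tau(a)\tau(b)+c\,\big(\tau(ab)-\tau(a)\tau(b)\big)$$
for a constant $c$. The tensor $\sum_{w\in W_I,\,w\ne1}w\otimes w$ is invariant, so
$$c=\frac1{N^2-1}\sum_{w\neq1}\gamma(xw,yw)=P_I\gamma(x,y)+O(N^{-2}).$$

For contractions $a,b$, the function $g$ is $4\|x\|_\infty\|y\|_\infty$-Lipschitz for the operator norm. Hence it has the same Lipschitz bound for the unnormalized Hilbert–Schmidt norm. By concentration of measure on $SU(N)$ [14], functions with a fixed Lipschitz bound are within $\delta/4$ of their means outside sets whose measures tend uniformly to $0$ as $N\to\infty$.

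Regard $W$ as a subset of one tensor factor of $\mathcal A_I$. The number of choices of $\gamma,x,y,a,b$ is finite and independent of $N$. So for large $N$, a single $u$ serves for all of them. Put $s(a)=uau^*$. The formula for the mean gives (3) when $\gamma=\beta'$. It gives (4) when $\gamma=\beta$ and $\tau(a)=0$. ∎

**Theorem 5.2.** *Let $X=\mathcal C$, or $X=L^r(R)$ with $1\le r<\infty$. For each bounded operator $T$ on $X$ and $\epsilon>0$, there are contractions $J,Q$ on $X$ and a scalar $\lambda$ such that*
$$QJ=1,\qquad \|QTJ-\lambda1\|\le\epsilon .$$

*Proof.* The algebra $\mathcal A$ is dense in $X$. The trace preserving expectations $E_m$ onto $\mathcal A_m$ are contractions on $X$ and converge strongly to $1$.

An operator $S$ on $\mathcal A_m$ is a finite sum of two-sided multiplications. So $S\otimes\mathrm{id}$ defines a bounded operator $\widetilde S$ on $X$, and $S\mapsto\|\widetilde S\|$ is a norm on a finite dimensional space.

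Assume $\|T\|\le1$, and put $\beta(x,y)=\tau(T(x)y)$. Then $\beta\in\mathcal F$. Take $\beta'$ from 5.1, and put
$$\lambda=\beta'(1,1),\qquad \epsilon_m=2^{-m}\epsilon/9 .$$

We choose successively finite sets $I_m$, unital embeddings $s_m:M_2\to\mathcal A_{I_m}$, and integers $n_m$, with $\max I_m\le n_m<\min I_{m+1}$. Write $J_m=s_1\otimes\dots\otimes s_m:\mathcal A_m\to\mathcal A$. Define operators $T_m,S_m$ on $\mathcal A_m$ by
$$\tau(T_m(x)y)=\beta(J_mx,J_my),\qquad \tau(S_m(x)y)=\beta'(J_mx,J_my).$$
Thus $S_0=\lambda$.

At step $m$, apply 5.1 to the image under $J_{m-1}$ of a basis of $\mathcal A_{m-1}$. Inequality (3) compares the matrix entries of $S_m$ with those of $S_{m-1}\otimes\mathrm{id}$. Inequality (4) does the same for $T_m$ on the subspace $\Delta_m=\mathcal A_m\cap\ker E_{m-1}$. For $\delta$ small enough we obtain
$$\|\widetilde S_m-\widetilde S_{m-1}\|\le\epsilon_m,\qquad \|(T_m-S_m)|_{\Delta_m}\|\le\epsilon_m. \tag{5}$$
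Then choose $n_m$ so large that
$$\|(1-E_{n_m})TJ_m\|\le\epsilon_m. \tag{6}$$

The maps $J_m$ combine to a trace preserving embedding of $\mathcal A$, and hence to an isometry $J'$ of $X$. Define $Q'$ on $\mathcal A$ by $\tau(Q'(x)y)=\tau(xJ'y)$. On $\mathcal A_{n_m}$, it is the trace preserving expectation onto $J_m(\mathcal A_m)$, followed by $J_m^{-1}$. So $Q'$ extends to a contraction, with
$$Q'J'=1,\qquad Q'(\mathcal A_{n_m})\subset\mathcal A_m,\qquad T_m=E_mQ'TJ'|_{\mathcal A_m}.$$
It follows from (6) that
$$\|(Q'TJ'-T_m)|_{\mathcal A_m}\|\le2\epsilon_m .$$

By (5), $\widetilde S_m$ converges in norm to an operator $S$, with $\|S-\widetilde S_m\|\le\epsilon_m$ and $\|S-\lambda\|\le\epsilon/9$. Combining these estimates,
$$\|(Q'TJ'-S)|_{\Delta_m}\|\le4\epsilon_m .$$
An element $x\in\mathcal A$ with $\tau(x)=0$ is the finite sum of the terms $(E_m-E_{m-1})x\in\Delta_m$, each of norm at most $2\|x\|$. Therefore
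$$\|(Q'TJ'-\lambda)x\|\le\Big(8\sum_{m\ge1}\epsilon_m+\epsilon/9\Big)\|x\|=\epsilon\|x\| .$$

Finally, fix a Pauli matrix $w\ne1$. Let $Vx=w\otimes x$, where $x$ is shifted one place to the right. Then $V$ is an isometry of $X$ into the elements of trace zero. It has the contractive left inverse $V'(a\otimes x)=\tau(wa)x$. Take $J=J'V$ and $Q=V'Q'$. ∎

**Corollary 5.3.** *Every separable nuclear $C^*$-algebra not of type I is a primary Banach space. So is $L^r(R)$ for $1\le r<\infty$.*

*Proof.* Kirchberg [19] showed that every such $C^*$-algebra is isomorphic to $\mathcal C$ as a Banach space. So it suffices to treat the spaces $X$ of 5.2.

Let $T$ be a projection on $X$, and apply 5.2 with $\epsilon<1/2$. One of $|\lambda|$ and $|1-\lambda|$ is at least $1/2$. So one of $QTJ$ and $Q(1-T)J$ is invertible. Thus $TX$ or $(1-T)X$ contains a complemented copy of $X$.

Pełczyński's decomposition method finishes the proof once we know that $X$ contains a complemented copy of $c_0(X)$, or of $\ell^r(X)$ in the case of $L^r(R)$. Consider the orthogonal projections $f_n=e_{11}^{\otimes(n-1)}\otimes e_{22}$. Each corner $f_nXf_n$ is isometric to $X$.

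For $L^r(R)$, the map $x\mapsto\sum f_nxf_n$ is the required projection. For $\mathcal C$, let $\chi$ be the product state determined by $e_{11}$. Then $\|f_nxf_n-\chi(x)f_n\|\to0$, and $\chi$ vanishes on each corner. So
$$x\mapsto\sum_n\big(f_nxf_n-\chi(x)f_n\big)$$
is a bounded projection onto a copy of $c_0(\mathcal C)$. ∎

## 6. Connections between the Sections, and Final Remarks.

Sections 2 and 5 together show that failure of type I persists under linear splittings.

**Proposition 6.1.** *Let $p$ be a closed projection not of type I. If $pAp=Y_1\oplus Y_2$ as a Banach space, then $Y_1$ or $Y_2$ contains a complemented copy of $\mathcal C$.*

*Proof.* Take $q$ and $B$ from 2.4. Since $\mathcal C$ is separable and nuclear, the quotient map $B\to Bq=\mathcal C$ has a contractive linear lifting [8]. Composing with compression by $p$ gives a right inverse $L$ for the compression $U:pAp\to qAq$.

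Let $T$ be the projection onto $Y_1$ along $Y_2$, and apply 5.2 to $UTL$. As in 5.3, the identity of $\mathcal C$ factors through $T$ or through $1-T$. ∎

For closed $p$, separability enters the proof of 2.4 only through condition 3. Omitting that condition gives a result for arbitrary $A$: a closed projection not of type I dominates a nonzero compact $q$ such that $Bq\cong\mathcal C$ for some $C^*$-subalgebra $B$ commuting with $q$.

Two things are left unsettled. First, our description of type I faces is a Borel description. We have no topological substitute for the composition series of a type I algebra, and [6, 5.12] shows that such a result would need a different form. Second, 4.1 produces quotients, while 5.2 produces complemented subspaces. An affirmative answer to the following would join the two.

**Question 6.2.** Let $Y$ be a complemented subspace of $\mathcal C$ whose dual contains a copy of $R_*$. Is $Y$ isomorphic to $\mathcal C$?

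## References

1. C. A. Akemann, *The general Stone–Weierstrass problem*, J. Funct. Anal. 4 (1969).
2. C. A. Akemann, G. K. Pedersen and J. Tomiyama, *Multipliers of $C^*$-algebras*, J. Funct. Anal. 13 (1973).
3. D. Alspach, P. Enflo and E. Odell, *On the structure of separable $\mathcal L_p$ spaces*, Studia Math. 60 (1977).
4. J. Arazy, *A remark on complemented subspaces of unitary matrix spaces*, Proc. Amer. Math. Soc. 79 (1980).
5. G. Blower, *The Banach space $B(l^2)$ is primary*, Bull. London Math. Soc. 22 (1990).
6. L. G. Brown, *MASA's and certain type I closed faces of $C^*$-algebras*, arXiv:0708.2290.
7. J. P. Burgess, *A selection theorem for group actions*, Pacific J. Math. 80 (1979).
8. M.-D. Choi and E. G. Effros, *The completely positive lifting problem for $C^*$-algebras*, Ann. of Math. 104 (1976).
9. E. B. Davies, *On the Borel structure of $C^*$-algebras*, Comm. Math. Phys. 8 (1968).
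10. E. G. Effros, *Transformation groups and $C^*$-algebras*, Ann. of Math. 81 (1965).
11. P. Enflo and T. W. Starbird, *Subspaces of $L^1$ containing $L^1$*, Studia Math. 65 (1979).
12. I. Farah, *A dichotomy for the Mackey Borel structure*, arXiv:0908.1943.
13. J. Glimm, *Type I $C^*$-algebras*, Ann. of Math. 73 (1961).
14. M. Gromov and V. D. Milman, *A topological application of the isoperimetric inequality*, Amer. J. Math. 105 (1983).
15. U. Haagerup, H. P. Rosenthal and F. A. Sukochev, *Banach embedding properties of non-commutative $L^p$-spaces*, Mem. Amer. Math. Soc. 163 (2003).
16. J. Hagler, *Some more Banach spaces which contain $\ell^1$*, Studia Math. 46 (1973).
17. L. Harrington, A. S. Kechris and A. Louveau, *A Glimm–Effros dichotomy for Borel equivalence relations*, J. Amer. Math. Soc. 3 (1990).
18. D. Kerr, H. Li and M. Pichot, *Turbulence, representations, and trace-preserving actions*, Proc. London Math. Soc. 100 (2010).
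19. E. Kirchberg, *On subalgebras of the CAR-algebra*, J. Funct. Anal. 129 (1995).
20. J. Lindenstrauss and A. Pełczyński, *Contributions to the theory of the classical Banach spaces*, J. Funct. Anal. 8 (1971).
21. M. Lupini, *Solution to Dixmier's Problem about spectra of $C^*$-algebras*, arXiv:2609.26319.
22. G. K. Pedersen, *$C^*$-algebras and their automorphism groups*, Academic Press, 1979.
23. A. Pełczyński, *On Banach spaces containing $L_1(\mu)$*, Studia Math. 30 (1968).
24. K. Saitô, *Non-commutative extension of Lusin's theorem*, Tôhoku Math. J. 19 (1967).
25. M. Takesaki, *Theory of operator algebras I*, Springer, 1979.
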